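\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\var}{\mathit{var}}
\newcommand{\tw}{\mathit{tw}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\calT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\title{A Short Proof of the Treewidth Lower Bound\\
for Bottom-Up Knowledge Compilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bottom-up compiler builds a circuit for a CNF formula by conjoining circuits
for larger and larger sets of clauses. De Colnet and Mengel proved that, for
structured decomposable negation normal forms (str-DNNF), this process creates
circuits of size exponential in the treewidth on every unsatisfiable Tseitin
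formula over a connected graph of bounded degree, even if the circuits may be
restructured. We give a short proof of their theorem. It rests on an
elementary fact: if two satisfiable subformulas contradict each other, then any
two of their models at minimum Hamming distance violate exactly one parity
constraint each. We need no graph partition theorem, no reduction to graphs of
higher connectivity and no earlier circuit lower bound. The proof gives the
bound $2^{k/6-1}$ for all connected graphs of treewidth $k$, whatever their
degree.
\end{abstract}

\section{Introduction}

Knowledge compilation translates a CNF formula into a format in which queries
are easy to answer, typically a fragment of decomposable negation normal form
(DNNF)~\citep{Darwiche01}. A \emph{bottom-up} compiler starts with one circuit
per clause and conjoins circuits two at a time. Conjunction is efficient for
structured DNNF (str-DNNF) that split their variables along the same tree,
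called a vtree~\citep{PD08}. This setting covers compilation into OBDD and SDD.

The circuits met along the way can be much larger than the output.
\citet{dCM22} showed that, on some inputs, no order of the conjunctions and no
change of vtree prevents this.

\begin{theorem}[informal]
Some CNF formulas are equivalent to str-DNNF of constant size, and yet cannot
be compiled bottom-up without exponentially large str-DNNF.
\end{theorem}

The inputs are unsatisfiable Tseitin formulas, which are systems of parity
constraints on a graph, and the exponent is linear in the treewidth of that
graph. The original proof extracts from the last conjunction a circuit for a
\emph{satisfiable} Tseitin formula. It first reduces to 2-connected graphs. It
then cuts the graph into two parts of large treewidth, by a long adaptation of
an argument of \citet{CC13}, and distinguishes cases according to the clauses
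that each conjunct lacks. Finally, it invokes the DNNF lower bound of
\citet{dCM21}, which in turn uses an adversarial rectangle game and a reduction
to 3-connected graphs.

Reductions to satisfiable formulas had been used for OBDD refutations with
reordering by \citet{IKRS20} and \citet{GI21}. For these refutations, and for
regular resolution, \citet{IRS22} obtained the bound $2^{\Omega(\tw(G))}$ on
all connected graphs $G$, with no restriction on the degree. More recently,
\citet{BM26} compared proof systems based on structured circuits by turning
hard satisfiable formulas into hard unsatisfiable ones.

The contribution of this paper is a direct proof of the theorem of de Colnet
and Mengel. Instead of looking for a subgraph on which the last two conjuncts
behave well, we take a model of each, as close to each other as possible. Each
of the two models then violates a single constraint. This holds for
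\emph{every} closest pair, so it also holds for the pairs obtained by cutting
and pasting models in the two circuits. If the circuits are small, it follows
that a few vertices meet all cycles that cross any given cut of the vtree, and
this bounds the treewidth. The only results used without proof are two textbook
theorems on graphs: Menger's theorem and the Seymour--Thomas characterization
of treewidth.

\section{Preliminaries}

A \emph{subformula} of a CNF formula is the conjunction of some of its clauses,
and a \emph{model} is a satisfying assignment. We identify an assignment with
the set of variables it maps to $1$, and we write $+$ for symmetric difference.
The subsets of a finite set thus form a vector space over $\mathbb{F}_2$, and
$|a+b|$ is the Hamming distance between the assignments $a$ and $b$. Logarithms
are in base $2$.

\subsection{Structured Decomposable Negation Normal Forms}

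Our circuits have one root, leaves carrying literals or constants, and
$\land$- and $\lor$-nodes with two successors. The size $|\Sigma|$ of a circuit
is its number of nodes. It has at least $|\Sigma|-1$ edges, so our bounds carry
over when edges are counted instead. A \emph{vtree} $\calT$ is a rooted binary
tree with one leaf for each variable. For a node $s$ of a circuit or of a
vtree, $\var(s)$ is the set of variables at the leaves below $s$.

A circuit is a \emph{str-DNNF respecting} $\calT$ if, for every $\land$-node
whose successors $s_0,s_1$ both have variables, there are siblings $t_0,t_1$ in
$\calT$ with $\var(s_0)\subseteq\var(t_0)$ and $\var(s_1)\subseteq\var(t_1)$.
All str-DNNF in the sense of \citet{dCM22} have this property. The property
survives adding a leaf to $\calT$, and it survives replacing a variable by a
constant and removing its leaf. So we may assume that every vtree is on exactly
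the variables of the formula being compiled.

The next lemma is the standard rectangle cover of a
str-DNNF~\citep{PD10,BCMS16}. We include a proof for completeness.

\begin{lemma}\label{lem:labels}
Let $\Sigma$ be a str-DNNF respecting $\calT$, and let $X=\var(t)$ for a node
$t$ of $\calT$. The models of $\Sigma$ can be labeled by nodes of $\Sigma$ so
that, whenever $a$ and $a'$ have the same label, $a+((a+a')\cap X)$ is also a
model.
\end{lemma}

\begin{proof}
Call a node $s$ of $\Sigma$ \emph{pure} if $\var(s)\subseteq X$ or
$\var(s)\cap X=\emptyset$. Leaves are pure. If both successors of an
$\land$-node have a variable in $X$, then $t$ is an ancestor of the
corresponding siblings $t_0,t_1$, so the $\land$-node is pure.

Given a model $a$, walk down from the root and label $a$ by the first pure node
reached. At an $\lor$-node, move to a successor that $a$ satisfies. At an
$\land$-node, leave aside the successor that has no variable in $X$ and move to
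the other. Then $a$ satisfies all nodes visited or left aside.

Let $a$ and $a'$ have the same label $g$. The assignment $h=a+((a+a')\cap X)$
agrees with $a'$ on $X$ and with $a$ elsewhere. It satisfies $g$, because $g$
is pure, and it satisfies the nodes left aside in the walk for $a$. Following
that walk backwards, we see that $h$ satisfies the root.
\end{proof}

\subsection{Bottom-Up Compilation}

Following \citet{dCM22}, a \emph{str-DNNF$(\land,r)$ compilation} of a CNF
formula $F$ is a sequence of str-DNNF $\Sigma_1,\dots,\Sigma_N$ with
$\Sigma_N\equiv F$ in which every circuit is equivalent to
\begin{itemize}
\item a clause of $F$, or
\item the conjunction of two earlier circuits that respect a common vtree, or
\item an earlier circuit, whose vtree may be different (restructuring).
\end{itemize}
It is a \emph{refutation} if $F$ is unsatisfiable. By induction, every
$\Sigma_i$ is equivalent to a subformula of $F$.

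\subsection{Graphs}

Graphs have no loops but may have parallel edges, and two parallel edges form a
cycle. In sums, paths and cycles stand for their edge sets. A set $X$ of edges
\emph{splits} a cycle if the cycle has an edge in $X$ and an edge outside $X$.

We use the following case of Menger's theorem \citep[see][]{Diestel12}. Let $A$
and $B$ be sets of vertices such that every vertex is avoided by some
$A$--$B$ path. Then there are two vertex-disjoint $A$--$B$ paths. Here a path
may consist of a single vertex.

Two sets of vertices \emph{touch} if they intersect or are joined by an edge.
All we need to know about the treewidth $\tw(G)$ is the following theorem.

\begin{theorem}[\citealp{ST93}]\label{thm:haven}
If $\tw(G)\geq k$, then one can choose, for every set $S$ of at most $k$
vertices, the vertex set $\beta(S)$ of a connected component of $G-S$, in such
a way that any two of the chosen sets touch.
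\end{theorem}

\subsection{Tseitin Formulas}

Let $G=(V,E)$ be a graph with at least one edge and let $c\subseteq V$ be the
set of vertices of charge $1$. We use the edges as variables. For
$a\subseteq E$, let $\partial a$ be the set of vertices of odd degree in
$(V,a)$. The map $\partial$ is linear. It sends a cycle to $\emptyset$, and a
path between two distinct vertices to the set of its ends.

The \emph{Tseitin formula} $T(G,c)$ expresses that $\partial a=c$. For each
vertex $v$ it has clauses, on the edges incident to $v$, whose conjunction says
that $v\in\partial a$ if and only if $v\in c$. An assignment $a$
\emph{violates} the vertices in $\bad(a):=\partial a+c$. Note that
\[
\bad(a+w)=\bad(a)+\partial w .
\]
Two assignments \emph{agree at} a vertex if they agree on all edges incident to
it.

\begin{observation}\label{obs:local}
Let $a$ be a model of a subformula $F$ of $T(G,c)$. If $a'$ agrees with $a$ at
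every vertex of $\bad(a')$, then $a'$ is a model of $F$.
\end{observation}

Indeed, a clause falsified by $a'$ belongs to a vertex of $\bad(a')$, so $a$
falsifies it too.

\section{Refuting Tseitin Formulas in str-DNNF$(\land,r)$}

We now state the theorem formally and derive it from three lemmas, which are
proved in the sections that follow.

\setcounter{theorem}{0}
\begin{theorem}\label{thm:main}
Let $G$ be a connected graph of treewidth $k$ and let $T(G,c)$ be
unsatisfiable. Every str-DNNF$(\land,r)$ refutation of $T(G,c)$ contains a
circuit of size at least $2^{k/6-1}$.
\end{theorem}
\setcounter{theorem}{2}

This implies Theorem~1 of \citet{dCM22}, which gives the bound
$2^{\Omega(k)}\mathit{poly}(1/n)$ for graphs of bounded degree with $n$ edges.
Connectivity is a standing assumption in their paper too. It cannot be dropped,
because a small unsatisfiable component can be refuted on its own.

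Their two corollaries follow, and we recall their argument.

\begin{corollary}
There is a family of unsatisfiable CNF formulas with $n$ variables and $O(n)$
clauses all of whose str-DNNF$(\land,r)$ compilations contain a circuit of size
$2^{\Omega(n)}$. The same holds for a family of formulas that are each
equivalent to a single variable.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to expanders of bounded degree, whose treewidth is
linear in their size~\citep{GM09}. For the second family, add a fresh variable
$y$ to every clause. The new formula is equivalent to $y$. Setting $y=0$ in any
of its compilations gives a refutation of the old formula, and no circuit
grows.
\end{proof}

Say that two subformulas $F^\ell,F^r$ of $T(G,c)$ are \emph{in conflict} if
both are satisfiable and $F^\ell\land F^r$ is not. A \emph{closest pair} for
them is a pair $(a,b)$ that minimizes $|a+b|$ subject to $a\models F^\ell$ and
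$b\models F^r$. The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item Each member of a closest pair violates only one vertex.
\item Hence, if $F^\ell$ and $F^r$ have small str-DNNF on a common vtree, the
cycles split by any one node of that vtree can be met by few vertices.
\item A graph with such a vtree has small treewidth.
\end{enumerate}

\begin{lemma}\label{lem:closest}
Let $G$ be connected and let $F^\ell,F^r$ be subformulas of $T(G,c)$ in
conflict. Every closest pair $(a,b)$ satisfies $|\bad(a)|=|\bad(b)|=1$.
\end{lemma}

\begin{lemma}\label{lem:hitting}
In the setting of Lemma~\ref{lem:closest}, let $\Sigma^\ell\equiv F^\ell$ and
$\Sigma^r\equiv F^r$ be str-DNNF respecting the same vtree $\calT$. For every
node $t$ of $\calT$, some set of at most
$2+\log(|\Sigma^\ell|\cdot|\Sigma^r|)$ vertices meets all cycles of $G$ split
by $\var(t)$.
\end{lemma}

\begin{lemma}\label{lem:treewidth}
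Let $\calT$ be a vtree on the edges of a graph $G$ and let $d\geq1$ be an
integer. Suppose that, for every node $t$ of $\calT$, some set $S_t$ of at most
$d$ vertices meets all cycles split by $\var(t)$. Then $\tw(G)\leq 3d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the first unsatisfiable circuit of the refutation. It does not come
from restructuring, since it is the first. It does not represent a clause,
since $G$ has no isolated vertex and so no clause is empty. It is therefore
equivalent to the conjunction of two earlier circuits $\Sigma^\ell,\Sigma^r$
with a common vtree, and these represent subformulas in conflict.
Lemmas~\ref{lem:hitting} and~\ref{lem:treewidth} give
\[
k\leq 3\bigl(2+\log(|\Sigma^\ell|\cdot|\Sigma^r|)\bigr).
\]
So $|\Sigma^\ell|\cdot|\Sigma^r|\geq 2^{k/3-2}$, and the larger of the two
circuits has size at least $2^{k/6-1}$.
\end{proof}

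\section{Closest Models of Conflicting Subformulas (Lemma~\ref{lem:closest})}

Flipping the edges of a path between two violated vertices repairs both. This
is a classical tool for Tseitin formulas~\citep[see, e.g.,][]{Urquhart87}. We
use it to move two models closer together.

\begin{proof}[Proof of Lemma~\ref{lem:closest}]
By symmetry it suffices to consider $a$. Since $a$ is not a model of $F^r$,
both $\bad(a)$ and $D:=a+b$ are nonempty. Call the vertex sets of the connected
components of $(V,D)$ \emph{pieces}. Isolated vertices count as components, so
the pieces partition $V$.

We first show that no piece contains two vertices of $\bad(a)$. Otherwise, let
$P$ be a shortest path in $(V,D)$ among those joining two distinct vertices of
$\bad(a)$. No inner vertex of $P$ is in $\bad(a)$. So $a+P$ violates no vertex
of $P$, and it agrees with $a$ at all other vertices. By
Observation~\ref{obs:local}, it is a model of $F^\ell$. Its distance to $b$ is
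$|D|-|P|<|D|$, a contradiction.

Now suppose that $|\bad(a)|\geq2$. Start from a piece that contains an edge of
$D$. Add the other pieces one at a time, each joined by an edge of $G$ to an
earlier one, which is possible because $G$ is connected. Every piece brings at
most one vertex of $\bad(a)$. So at some point the union $U$ of the pieces taken
contains exactly two vertices of $\bad(a)$. The induced graph $G[U]$ is
connected, so it has a path $P$ between them. Let $D_U\neq\emptyset$ be the set
of edges of $D$ in $G[U]$, and put
\[
a'=a+P,\qquad b'=b+P+D_U .
\]
Then $a'$ violates no vertex of $U$. Since $U$ is a union of pieces, no edge of
$a'+b'=D\setminus D_U$ has an end in $U$, so $b'$ violates no vertex of $U$
either. At every vertex outside $U$, $a'$ agrees with $a$ and $b'$ agrees with
$b$. By Observation~\ref{obs:local}, $a'\models F^\ell$ and $b'\models F^r$.
But $|a'+b'|<|D|$, a contradiction.
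\end{proof}

\section{From Small Circuits to Small Hitting Sets (Lemma~\ref{lem:hitting})}

Inside a rectangle of models of a satisfiable Tseitin formula, each side
contributes a fixed parity to every vertex. This idea underlies the lower bound
of \citet{dCM21}. Lemma~\ref{lem:closest} lets us apply it directly to two
subformulas in conflict, without knowing which clauses they contain.

\begin{proof}[Proof of Lemma~\ref{lem:hitting}]
Let $X=\var(t)$ and fix a closest pair $(a,b)$. By Lemma~\ref{lem:closest},
$\bad(a)=\{u\}$ and $\bad(b)=\{v\}$ for some vertices $u,v$, possibly equal.
Let $Z$ be the vector space of all edge sets $z$ of $G-\{u,v\}$ with
$\partial z=\emptyset$, and define a linear map on $Z$ by
\[
\varphi(z)=\partial(z\cap X).
\]

For $z\in Z$, the assignment $a+z$ violates only $u$ and agrees with $a$ at
$u$. By Observation~\ref{obs:local}, it is a model of $\Sigma^\ell$. In the same
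way, $b+z$ is a model of $\Sigma^r$. Give $z$ the pair of labels that these two
models receive in Lemma~\ref{lem:labels}.

We show that this pair determines $\varphi(z)$. Let $z$ and $z'$ have the same
pair of labels, and put $w=(z+z')\cap X$. By Lemma~\ref{lem:labels},
\[
a+z+w\models F^\ell\qquad\text{and}\qquad b+z+w\models F^r .
\]
These two models are at distance $|a+b|$, so they again form a closest pair. By
Lemma~\ref{lem:closest}, the set $\bad(a+z+w)=\{u\}+\partial w$ has exactly one
element. No edge of $w$ is incident to $u$, so $u\notin\partial w$. Hence
$\partial w=\emptyset$, that is, $\varphi(z)=\varphi(z')$.

The space $\varphi(Z)$ thus has at most $|\Sigma^\ell|\cdot|\Sigma^r|$
elements. Order $V$ arbitrarily, and let $S$ consist of the first vertex of
each nonempty set in $\varphi(Z)$. Sets with distinct first vertices are
linearly independent, so
\[
|S|\leq\dim\varphi(Z)\leq\log(|\Sigma^\ell|\cdot|\Sigma^r|).
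\]
Let $C$ be a cycle that is split by $X$ and avoids $u$ and $v$. Then $C\in Z$,
and $\varphi(C)$ is the nonempty set of vertices at which $C$ passes between
$X$ and $E\setminus X$. The first of them lies in $S$. So $S\cup\{u,v\}$ meets
every cycle split by $X$.
\end{proof}

\section{From Small Hitting Sets to Small Treewidth
(Lemma~\ref{lem:treewidth})}

The last lemma is purely about graphs. It is close in spirit to the theorems
that compare the branchwidth of a graph with that of its cycle
matroid~\citep{HM07,MT07}, which we do not use. Since we can afford to lose a
constant factor, it is enough to walk down the vtree, as in the usual argument
that a tangle obstructs a branch decomposition~\citep{RS91}.

\begin{proof}[Proof of Lemma~\ref{lem:treewidth}]
Suppose that $\tw(G)\geq3d+1$, and let Theorem~\ref{thm:haven} provide
$\beta(S)$ for all sets $S$ of at most $3d+1$ vertices. Distinct components of
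$G-S$ do not touch, so
\begin{equation}\label{eq:haven}
\beta(S')\cap S=\emptyset\quad\text{implies}\quad\beta(S')\subseteq\beta(S).
\end{equation}
In particular, $\beta(S')\subseteq\beta(S)$ whenever $S\subseteq S'$.

For $|S|\leq3d$, call an edge \emph{$S$-central} if it has an end in
$\beta(S\cup\{x\})$ for every vertex $x$ of $G$. By~\eqref{eq:haven}, such an
edge is also central for every subset of $S$. Moreover, it has no end in $S$:
taking $x$ to be one end shows that the other is not in $S$.

\begin{claim}\label{claim:exists}
For every $S$ with $|S|\leq 3d$ there is an $S$-central edge.
\end{claim}

\begin{proof}
Choose a vertex $p$ for which $B=\beta(S\cup\{p\})$ is smallest. Then $B$ is a
proper subset of $\beta(S)$, because any choice of $p$ in $\beta(S)$ gives a
proper subset. As $\beta(S)$ is connected, some edge $e$ joins a vertex
$q\in B$ to a vertex of $\beta(S)\setminus B$. The latter must be $p$, since
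$B$ is a component of $G-(S\cup\{p\})$. If some $\beta(S\cup\{x\})$ contained
neither $p$ nor $q$, then by~\eqref{eq:haven} it would be a subset of
$B\setminus\{q\}$, contrary to the choice of $p$. So $e$ is $S$-central.
\end{proof}

\begin{claim}\label{claim:cycle}
Any two distinct $S$-central edges $e,f$ lie on a common cycle of $G-S$.
\end{claim}

\begin{proof}
For every vertex $x$, the connected set $\beta(S\cup\{x\})$ contains a path
from an end of $e$ to an end of $f$. This path lies in $G-S$ and avoids $x$. By
Menger's theorem, $G-S$ has two vertex-disjoint paths from the ends of $e$ to
the ends of $f$. Together with $e$ and $f$ they form a cycle.
\end{proof}

Call a node $t$ of $\calT$ \emph{heavy} if $\var(t)$ contains an $S_t$-central
edge. It then contains all of them, by Claim~\ref{claim:cycle}, because
$\var(t)$ splits no cycle of $G-S_t$. The root is heavy by
Claim~\ref{claim:exists}, so there is a heavy node $t$ with no heavy child.

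Suppose that $t$ has children $t_0$ and $t_1$. By Claim~\ref{claim:exists},
some edge is central for $S_t\cup S_{t_0}\cup S_{t_1}$. It is $S_t$-central, so
it lies in $\var(t)$ and hence in some $\var(t_i)$. It is also
$S_{t_i}$-central, so $t_i$ is heavy, a contradiction.

So $t$ is a leaf, say $\var(t)=\{e\}$, and $e$ is the only $S_t$-central edge.
Let $p$ be an end of $e$. By Claim~\ref{claim:exists}, some edge is central for
$S_t\cup\{p\}$. This edge is $S_t$-central and does not have $p$ as an end, so
it differs from $e$. This contradiction finishes the proof.
\end{proof}

\section{Conclusion}

We have reproved the lower bound of de Colnet and Mengel for bottom-up
compilation, with an explicit constant and with no dependence on the degree or
on the number of variables. The choice of a closest pair of models replaces the
graph partition, the reduction to 2-connected graphs and the case analysis on
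missing clauses. Working on the vtree shared by the two conjuncts removes the
need for a lower bound on general DNNF.

Closest pairs make sense for any two conflicting subformulas of any CNF
formula. A natural next question is whether Lemma~\ref{lem:closest} has a
useful analogue for systems of parity constraints in which a variable may occur
more than twice.

\end{document}
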